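\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}
\theoremstyle{definition}
\newtheorem{sthm}[subsection]{Theorem}
\newtheorem{sprop}[subsection]{Proposition}
\newtheorem{slm}[subsection]{Lemma}
\newtheorem{ssthm}[subsubsection]{Theorem}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\DN}{DN}
\DeclareMathOperator{\DMdga}{DMdga}
\DeclareMathOperator{\MChC}{MChC}
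\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Der}{Der}

\title[Motivic morphisms into curves]{Rational motivic morphisms into curves with two moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dan-Cohen and Schlank express the space of morphisms of motivic dga's $C^*X\to C^*Y$ as a cosimplicial limit of K-theory spaces, for $X$ with a good compactification, and evaluate it in dimension zero. We replace their limit by a tower with one K-theory spectrum per stage, valid for every smooth $X$ over a field. Our main theorem solves the resulting lifting problem when $X$ is a proper hyperbolic curve whose moduli have transcendence degree at least two. The classes which lift are exactly the graphs of morphisms $Y\to X$, and in Nori motives the whole space of morphisms is the discrete set $\Hom(Y,X)$. For curves with general moduli, motivic Chow coalgebras already recover all morphisms if and only if the genus is at least four.
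\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\segment{overview}{Overview}
Let $Z$ be a separated Noetherian scheme of finite dimension and $\DA(Z)$ the $\infty$-category of motives over $Z$ with $\QQ$-coefficients. Smooth $Z$-schemes will be separated and of finite type. Such a scheme $X$ has a homological motive $C_*X$, which is a commutative coalgebra. Its dual $C^*X$ belongs to the $\infty$-category $\DMdga(Z)=\CAlg\DA(Z)$ of \emph{motivic dga's}. We write $\Hom$ for mapping spaces and $\hom$ for mapping spectra.

The main theorem of Dan-Cohen and Schlank \cite[1.3.1, 3.6]{DS} states that for $X$ smooth and proper of relative dimension $d$, and $Y$ smooth,
\[
\tag{$*$}
\Hom_{\DMdga}(C^*X,C^*Y)=\lim_{j\in\Delta}\Omega^\infty
\lim_{S_1\to\cdots\to S_j}\Kk^{(d|S_1|)}(X^{S_1}\times Y).
\]
The inner limit runs over a groupoid of chains of finite sets, and $\Kk^{(i)}$ is an Adams piece of rational K-theory. They give a variant for $X$ with a relative simple normal crossings compactification. When $X$ and $Y$ are finite \'etale over a field, they deduce that the components of ($*$) are the morphisms of schemes $Y\to X$. They do not expect such a statement in positive dimension.

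We first shorten ($*$) and weaken its hypothesis. We then determine exactly which elements of its bottom term $K_0^{(1)}(X\times Y)$ lift to the limit, for a class of curves that includes the very general complex curve of every genus $g\ge2$.

\segment{ktheory}{Relation to K-theory}
For a scheme $W$ put $\Kk^{(i)}(W)=\hom_{\DA(W)}(\one,\QQ(i)[2i])$. Its homotopy groups are the Adams pieces of rational homotopy K-theory, hence of Quillen K-theory if $W$ is regular \cite[\S\S14, 16]{CD}, \cite{Ci}. If $W\to Y$ has a compactification $\overline W\to Y$, with arbitrary singularities, put
\[
\Kk^{(i)}_c(W/Y)=\operatorname{fib}\big(\Kk^{(i)}(\overline W)\to\Kk^{(i)}(\overline W\setminus W)\big).
\]
Let $X,Y$ be smooth over $Z$, with $X$ of pure relative dimension $d$. Pushforward along projections makes the spectra $\Kk_c^{(d|S|)}(X^S\times Y/Y)$, for $S\subset\{1,\dots,n\}$, into an $n$-cube. Let $\widetilde\Kk_n$ be its total fiber, and let
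\[
\Ll_n=\big(\Lie(n)\otimes\sgn\otimes\,\widetilde\Kk_n\big)^{\Sigma_n},
\]
where $\Lie(n)$ is the Lie representation of $\Sigma_n$.

\begin{ssthm}[Comparison with K-theory]\label{A}
Suppose $C_*X$ is dualizable. This holds for every $X$ if $Z$ is the spectrum of a field, and over any $Z$ under the hypothesis of \cite{DS}. Then
\[
\Hom_{\DMdga}(C^*X,C^*Y)=\lim_n T_n,
\]
where $T_0$ is a point and there are fiber sequences
\[
T_n\to T_{n-1}\to\Omega^\infty\Sigma^{2-n}\Ll_n.
\]
Without dualizability this can fail, already over $\Spec\ZZ$. It holds for every smooth $X$ if the left side is replaced by the space of coalgebra morphisms $C_*Y\to C_*X$.
\end{ssthm}

At stage $n$ there is thus one obstruction, in $\pi_{n-2}\Ll_n$. If it vanishes, the components of the space of lifts form a torsor under $\pi_{n-1}\Ll_n$. For $X$ proper and nonempty over a field, these groups are direct summands of $K^{(dn)}_{n-2}(X^n\times Y)$ and $K^{(dn)}_{n-1}(X^n\times Y)$.

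\segment{curves}{Curves, main theorem}
By a \emph{curve} we mean a smooth proper one with geometrically connected fibers of genus $g\ge2$. For a curve $X$ over a field of characteristic zero, let $\mu(X)$ be the transcendence degree over $\QQ$ of the residue field of its point in the moduli space $M_g$. A very general complex curve has $\mu=3g-3$. Let $\DN$ denote the ind-completed derived $\infty$-category of Nori motives, which receives a realization functor from $\DA$ \cite{Tu}.

\begin{ssthm}[Main theorem]\label{B}
Let $Z$ be regular and connected, with function field $k$ of characteristic zero. Let $X$ be a curve over $Z$ with $\mu(X_k)\ge2$, and let $Y$ be any smooth $Z$-scheme.
\begin{enumerate}
\item[(a)] The image of the forgetful map
\[
\pi_0\Hom_{\DMdga(Z)}(C^*X,C^*Y)\to K_0^{(1)}(X\times Y)=\Pic(X\times Y)_\QQ
\]
is the set of classes of graphs of $Z$-morphisms $Y\to X$.
\item[(b)] The composite
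\begin{align*}
\Hom_Z(Y,X)&\to\Hom_{\DMdga(Z)}(C^*X,C^*Y)\\
&\to\Hom_{\CAlg\DN(k)}(C^*X_k,C^*Y_k)
\end{align*}
is a homotopy equivalence. In particular, $\Hom_Z(Y,X)$ is a retract of the limit ($*$), naturally in $Y$.
\end{enumerate}
\end{ssthm}

For example, $C^*X$ has an augmentation if and only if $X\to Z$ has a section. No local geometricity or dominance condition is imposed, and $Z=\Spec\CC$ is allowed.

The theorem falls short of the best conceivable statement in two ways. First, we do not prove that the first arrow in (b) is itself an equivalence. For $Z=\Spec k$ this follows from (b) if the motivic t-structure exists over all fields of characteristic zero, because the Nori realization is then an equivalence \cite{Tu}. Second, we leave open the case $\mu=1$. For $\mu=0$ the statement is not expected to hold: Betts and Dan-Cohen \cite{BD} anticipate many nongeometric augmentations over number fields.

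\segment{chow}{Motivic Chow coalgebras}
Following \cite{DS}, let $\MChC$ be the category of commutative comonoids in Chow motives over a field. Its morphisms satisfy the unit and multiplicativity conditions in ($*$), with no higher coherence. For general curves these two conditions are enough, apart from two genera.

\begin{ssthm}\label{C}
Let $X$ be a curve of genus $g$ over a field $k$ of characteristic zero, with $\mu(X)=3g-3$. The map
\[
\Hom_k(Y,X)\to\Hom_{\MChC}(C_*Y,C_*X)
\]
is bijective for all smooth proper $Y$ if and only if $g\ge4$.
\end{ssthm}

For hyperelliptic curves with $\mu\ge2$ there are Chow morphisms which do not lift to motivic dga's (\ref{sharp}). So theorem \ref{B} depends on the higher terms of ($*$).

\segment{method}{Method and earlier work}
An augmentation of $C^*X$ defines an algebra on $X$, the coordinate ring of a torsor of paths, whose cohomology is that of a point. We prove a Nullstellensatz for its de Rham realization (\ref{null}). The Higgs field in one Kodaira--Spencer direction cuts out at most one point. With two directions, a Koszul complex shows that the point exists, and integrability shows that it is horizontal.

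Theorem \ref{A} is an application of Koszul duality \cite{Fr}. Lie representations occur in a similar role in Robinson's obstruction theory \cite{Ro}. A different tower for $C^*X$ is due to Iwanari \cite{Iw}, and is used by Dan-Cohen \cite{DC} for dimension bounds. Augmentations of abelian varieties and of $\mathbb G_m$-torsors over them are computed in \cite{Iw,BD}. Motivic path algebras were introduced in \cite{RMPS,Iw}.

The closest precedent for theorem \ref{B} is Hain's unipotent section theorem for the generic curve of genus $g\ge5$ over the function field of $M_{g,n}[m]$ \cite{Ha}; see also Luo--Watanabe \cite{LW}. Those results rest on completions of mapping class groups, whereas here the monodromy is arbitrary. Xu \cite{Xu} poses a section question for all integral variations of mixed Hodge structure on a family of curves. An augmentation carries much less data, having no integral structure and no access to finite covers.

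The affineness used in lemma \ref{one} goes back to Grauert's proof of the geometric Mordell conjecture and to Buium \cite{Bu}. Theorem \ref{C} uses the infinitesimal invariants of Mumford \cite{Mu} and Voisin \cite{Vo}. It extends the theorem of Green and Griffiths \cite{GG} (see also \cite{Yi}) that $z=K_X/(2g-2)$ violates $\Delta_*z=z\times z$ on a generic curve of genus at least $4$.

\section{Lie resolution and comparison with K-theory}

\begin{sprop}[Lie resolution]\label{cells}
Let $\Cc$ be a $\QQ$-linear stable presentably symmetric monoidal $\infty$-category. Let $A\in\CAlg\Cc$, let $\overline A$ be the cofiber of its unit, and put
\[
V_n=\big(\Lie(n)\otimes\sgn\otimes\,\overline A^{\otimes n}\big)_{\Sigma_n}[n-1].
\]
Then $A$ is the colimit of algebras $\one=A_0\to A_1\to\cdots$ with
\[
A_n=A_{n-1}\otimes_{\Sym(V_n[-1])}\one
\]
for suitable maps $V_n[-1]\to A_{n-1}$.
\end{sprop}

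\begin{proof}
We use filtered objects $F_0\to F_1\to\cdots$ with Day convolution. The functor $\gr$, the colimit functor and $F_0$ are symmetric monoidal and preserve colimits. The right adjoint $e(M)=(M\to0\to\cdots)$ of $F_0$ is therefore lax monoidal. Regard $A$ as a constant filtered algebra and set $B=A\times_{e(A)}e(\one)$. Then $F_0B=\one$ and $F_nB=A$ for $n\ge1$. The algebra $\gr B$ lives in weights $0$ and $1$, so it is the trivial square-zero extension of $\one$ by $\overline A$ in weight $1$.

Put $B_0=\one$, and suppose $B_{n-1}\to B$ is an equivalence on $F_j$ for $j<n$. Let $W_n$ be its cofiber on $F_n$, which is also its cofiber on $\gr_n$. The map $W_n[-1]\to F_nB_{n-1}$ comes with a nullhomotopy in $F_nB$. Placing $W_n$ in filtration $n$, we obtain
\[
B_n=B_{n-1}\otimes_{\Sym(W_n[-1])}\one\longrightarrow B.
\]
This operation leaves $\gr_j$ unchanged for $j<n$, and replaces $\gr_n$ by the cofiber of $W_n[-1]\to\gr_nB_{n-1}$. So $B_n\to B$ is an equivalence on $F_j$ for $j\le n$, and $B$ is the colimit of the $B_n$. Let $A_n$ be $B_n$ with its filtration forgotten.

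To identify $W_n$, let $I$ be the functor of derived indecomposables on augmented graded algebras. It preserves colimits and sends $\Sym E$ to $E$. Hence $I(\gr B_n)$ is the sum of the $W_j$, $j\le n$, with $W_j$ in weight $j$. It is computed by the operadic bar construction, so its weight $n$ part depends only on weights $\le n$. Thus $W_n=I(\gr B)_n$. For a trivial square-zero algebra this is $(\mathrm{Bar}(n)\otimes\overline A^{\otimes n})_{\Sigma_n}$, where $\mathrm{Bar}$ is the bar construction of the nonunital commutative operad. Koszul duality gives $\mathrm{Bar}(n)\simeq\Lie(n)^\vee\otimes\sgn[n-1]$ \cite{Fr}, and rational representations of $\Sigma_n$ are self-dual.
\end{proof}

\segment{proofA}{Proof of theorem \ref{A}}
Let $p:X^S\times Y\to Y$ be the projection. Base change, purity and localization give
\[
\hom(C_*Y,(C_*X)^{\otimes S})=\hom\big(\one,p_!\QQ(d|S|)[2d|S|]\big)
=\Kk_c^{(d|S|)}(X^S\times Y/Y).
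\]
Hence $\widetilde\Kk_n=\hom(C_*Y,M^{\otimes n})$, where $M$ is the fiber of $C_*X\to\one$.

Apply proposition \ref{cells} to $A=C^*X$ and put $T_n=\Hom(A_n,C^*Y)$. Then $T_n$ is the fiber of $T_{n-1}\to\Omega^\infty\hom(V_n[-1],C^*Y)$. If $C_*X$ is dualizable, then $\overline A$ is the strong dual of $M$, and $\hom(V_n[-1],C^*Y)=\Sigma^{2-n}\Ll_n$. Over a field all constructible motives are dualizable \cite[\S4.4]{CD}. Under the hypothesis of \cite{DS}, Gysin triangles build $C_*X$ from twisted motives of smooth proper schemes, so it is dualizable.

For coalgebras, apply the proposition in the ind-completion of the opposite of the category of constructible motives. There $A=C_*X$ is an algebra with $\overline A=M$, and no duality is needed. The remaining assertion is the following example.

\segment{counter}{A counterexample without dualizability}
Let $Z=\Spec\ZZ$ and $i:\Spec\mathbb F_2\to Z$. Let $X$ be $\mathbb A^4_\ZZ$ minus two $\mathbb F_2$-points, and $Y=(\mathbb A^3_\ZZ\setminus0)^3$. The motive of $Y$ is $(\one\oplus\QQ(3)[5])^{\otimes3}$. Since the higher K-groups of $\mathbb F_2$ are torsion,
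\[
E(w)=\hom_{\DA(Y_{\mathbb F_2})}(\one,\QQ(w))
\]
vanishes unless $w\in\{0,3,6,9\}$, and $E(9)=\QQ[-15]$.

Localization gives $M=i_*\QQ(4)[7]^{\oplus2}$. So $\widetilde\Kk_n$ is a sum of shifts of $E(4n)=0$, and any tower as in theorem \ref{A} has contractible limit.

On the other hand, absolute purity gives $\overline A=i_*\QQ(-5)[-9]^{\oplus2}$ for $A=C^*X$. Thus $V_n=i_*\QQ(-5n)[-8n-1]^{\oplus r_n}$ with $r_2=1$. Using $i^!\one=\QQ(-1)[-2]$, we find
\[
\hom(V_n,C^*Y)=E(5n-1)[8n-1]^{\oplus r_n}.
\]
This is $\QQ$ for $n=2$ and zero otherwise. By proposition \ref{cells}, $\Hom(C^*X,C^*Y)$ is the infinite discrete set $\QQ$. \qed

\section{A Nullstellensatz for filtered algebras}

\segment{setup}{}
Let $L$ be a field containing $\CC$, let $X$ be a curve over $L$, and put $\omega=\Omega^1_{X/L}$. The local extensions of $\xi\in\Der_\CC(L)$ to derivations of $\Oo_X$ form an $\omega^{-1}$-torsor $\mathbb A_\xi\to X$. Its class is the Kodaira--Spencer class $\kappa(\xi)\in H^1(X,\omega^{-1})$. The rank of $\kappa$ is the transcendence degree over $\CC$ of the moduli point of $X$.

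An \emph{acyclic filtered algebra} is a quasi-coherent commutative $\Oo_X$-algebra $\Rr$ equipped with
\begin{itemize}
\item a multiplicative filtration $\Rr=F^0\supset F^1\supset\cdots$ by quasi-coherent submodules, with graded pieces $\Rr_p$, and
\item an integrable connection $\nabla:\Rr\to\Omega^1_{X/\CC}\otimes\Rr$ which is a derivation and sends $F^p$ into $\Omega^1_{X/\CC}\otimes F^{p-1}$,
\end{itemize}
such that $H^0(X,\Rr_0)=L$ and the induced complexes
\[
\Rr_p\to\omega\otimes\Rr_{p-1}\qquad(p\ge1)
\]
have no hypercohomology.

\begin{sthm}\label{null}
Suppose $\kappa$ has rank at least $2$, and let $\Rr$ be an acyclic filtered algebra.
\begin{enumerate}
\item[(i)] There are a point $x\in X(L)$ and a horizontal $L$-algebra homomorphism $\ep:x^*\Rr\to L$ which kills $F^1$.
\item[(ii)] If $x'\in X(L)$ and $\lambda:x'^*\Rr\to L$ is a nonzero horizontal $L$-linear map which kills some $F^p$, then $x'=x$ and $\lambda\in\CC\ep$.
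\end{enumerate}
\end{sthm}

The proof occupies segments \ref{higgs}--\ref{unique}. We use repeatedly that $H^1(X,-)$ is right exact on quasi-coherent sheaves, and that on torsion sheaves $H^1$ vanishes and $H^0$ is exact and faithful.

\segment{higgs}{}
A local $\CC$-derivation $D$ of $\Oo_X$ acts on $\Rr$ through $\nabla$. It induces an $\Rr_0$-linear derivation $\theta_D$ of degree $-1$ on $\bigoplus\Rr_p$. By integrability, the $\theta_D$ commute. Given a local coordinate $y$, write $\theta_0$ for $\theta_{d/dy}$. Put
\[
\Nn_0=\Rr_0,\qquad\Nn_p=\ker(\Rr_p\to\omega\otimes\Rr_{p-1})\quad(p\ge1).
\]
The hypercohomology spectral sequence degenerates on a curve. So for $p\ge1$, neither $\Nn_p$ nor the corresponding cokernel has any cohomology.

For $p=1$ the cokernel is generated over $\Rr_0$ by the image of $H^0(X,\omega)$, so it is zero. Locally we may therefore choose $r\in\Rr_1$ with $\theta_0r=1$. The identity
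\[
a=\theta_0\sum_{j\ge0}\frac{(-1)^jr^{j+1}}{(j+1)!}\,\theta_0^ja
\]
shows that $\theta_0:\Rr_p\to\Rr_{p-1}$ is surjective for all $p\ge1$.

If $D$ extends $\xi\in\Der_\CC(L)$, the restriction of $\theta_D$ to the algebra $\Nn=\bigoplus\Nn_p$ depends only on $\xi$. This gives a global derivation $u_\xi:\Nn_{p+1}\to\Nn_p$. Both $u_\xi$ and $\mathbb A_\xi$ depend linearly on $\xi$. So they are defined on $X_{L'}$ for any field extension $L'/L$ and any $\xi\in\Der_\CC(L)\otimes_LL'$.

\begin{slm}\label{one}
Let $\xi\in\Der_\CC(L)\otimes_LL'$ with $\kappa(\xi)\ne0$. The relative spectrum $S$ of $\Rr_0/u_\xi\Nn_1$ over $X_{L'}$ is either empty or $\Spec L'$.
\end{slm}

\begin{proof}
The ideal $u_\xi\Nn_1$ is a quotient of $\Nn_1$, so it has no $H^1$. Hence $H^0(S,\Oo_S)$ is a quotient of $L'$.

Let $D$ be a local section of $\mathbb A_\xi$. The map $\theta_D:\Rr_1\to\Oo_S$ kills $\Nn_1$, so it equals $c\theta_0$ for a unique local section $c$ of $\Oo_S$. The expression $D-c\,d/dy$ is independent of choices, and defines a morphism $S\to\mathbb A_\xi$ over $X_{L'}$.

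The surface $\mathbb A_\xi$ is affine. Indeed, it is the complement in a ruled surface of a section with normal bundle $\omega$, hence of positive self-intersection. It contains no complete curve: the torsor would split on the normalization of such a curve, and taking traces would give $\kappa(\xi)=0$. The section is therefore ample by the Nakai--Moishezon criterion.

If $S$ is nonempty, $S\to\mathbb A_\xi$ thus factors through $\Spec H^0(S,\Oo_S)=\Spec L'$. So the affine morphism $S\to X_{L'}$ factors through a rational point. Then $S$ is affine, and $S=\Spec L'$.
\end{proof}

\begin{slm}\label{two}
Let $\xi_1,\xi_2\in\Der_\CC(L)$ have linearly independent Kodaira--Spencer classes, and write $u_i=u_{\xi_i}$.
\begin{enumerate}
\item[(a)] The ideal $\mm=u_1\Nn_1+u_2\Nn_1$ is the kernel of an algebra homomorphism $\ep:\Rr_0\to x_*L$, for some $x\in X(L)$.
\item[(b)] For $p\ge1$ we have $\Nn_p=u_1\Nn_{p+1}+u_2\Nn_{p+1}$.
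\item[(c)] The image of $(u_1,u_2):\Nn_1\to\Rr_0^{\oplus2}$ is $\mm\oplus\mm$.
\end{enumerate}
\end{slm}

\begin{proof}
We first show that the cokernel $\mathcal Q$ of the map in (c) vanishes at the generic point $\eta$ of $X$. Suppose not. As $\mathcal Q_\eta$ is a finitely generated module, there is a homomorphism from $\Rr_{0,\eta}$ to a field $E$ with $\mathcal Q_\eta\otimes E\ne0$. After possibly exchanging the indices, $u_1+tu_2:\Nn_{1,\eta}\to E$ vanishes for some $t\in E$. Apply lemma \ref{one} to $L'=L(t)\subset E$ and $\xi=\xi_1+t\xi_2$. It shows that $\Rr_{0,\eta}\to E$ takes values in $L(t)$. So the function field of $X$ embeds in $L(t)$ over $L$, contradicting L\"uroth's theorem.

Hence there are $r_1,r_2\in\Nn_{1,\eta}$ with $u_ir_j=\delta_{ij}$. The $u_i$ are commuting locally nilpotent derivations. Taylor's formula identifies $\Nn_\eta$ with a polynomial ring in $r_1,r_2$ over their common kernel, with $u_i=\partial/\partial r_i$. Consider the Koszul complexes
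\[
\Nn_{p+2}\xrightarrow{(u_1,u_2)}\Nn_{p+1}^{\oplus2}\xrightarrow{(-u_2,u_1)}\Nn_p
\qquad(p\ge0)
\]
in degrees $0,1,2$. By the polynomial Poincar\'e lemma, their cohomology sheaves $\mathcal H^1$ and $\mathcal H^2$ are torsion. Their second hypercohomology is therefore $H^0(X,\mathcal H^2)$. Since the first two terms have no cohomology, it is also $H^0(X,\Nn_p)$. This is $L$ for $p=0$ and zero for $p\ge1$, which proves (a) and (b).

Finally, $\mathcal Q$ is torsion, and $H^0(X,\mathcal Q)$ is a quotient of $L^2$ because the image of $\Nn_1$ has no $H^1$. So the surjection $\mathcal Q\to(\Rr_0/\mm)^{\oplus2}$ is an isomorphism. This is (c).
\end{proof}

\segment{horizontal}{Proof of (i)}
Choose a transcendence basis of $L/\CC$, and let $\xi_j$ be the corresponding commuting partial derivatives. The map $\kappa$ is dual to a map $H^0(X,\omega^2)\to\Omega^1_{L/\CC}$ of rank at least $2$. So we may assume that $\kappa(\xi_1),\kappa(\xi_2)$ are independent. Take $x$ and $\ep$ from lemma \ref{two}. Let $R$ be the stalk of $\Rr$ at $x$, and regard $\ep$ as a homomorphism $R\to L$ killing $F^1$.

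Let $y$ be a uniformizer at $x$, let $D_0=d/dy$, and let $D_i$ be the extension of $\xi_i$ with $D_iy=0$. These derivations commute, and the $D_i$ with $i\neq0$ induce the connection on $x^*\Rr=R/yR$. Write $\theta_i=\theta_{D_i}$. For $i=1,2$, the $\Rr_0$-linear map $\ep\theta_i$ on $\Rr_1$ kills $\Nn_1$. So $\ep\theta_i=c_i\ep\theta_0$ for some $c_i\in L$. Put
\[
D_i'=D_i-c_iD_0,\qquad\beta_i=\ep D_i'-\xi_i\ep:R\to L.
\]
Each $\beta_i$ is a derivation which kills $L$ and $F^1$.

Let $\nu$ be a germ of $\Nn_1$ and $r\in F^1R$ a lift of it. Then $D_0r\in F^1$ and $D_i'r\equiv u_i\nu$ modulo $F^1$. In particular, $\ep D_0r=\ep D'_ir=0$. Since $[D_1',D_2']$ is a multiple of $D_0$,
\[
0=\ep[D_1',D_2']r=\beta_1(u_2\nu)-\beta_2(u_1\nu).
\]
By lemma \ref{two}(c), $\beta_1$ and $\beta_2$ both kill $\mm$, so they vanish. Then $c_i=-\beta_i(y)=0$, and $\ep D_i=\xi_i\ep$ for $i=1,2$.

For any other index $j$, repeat the argument with the pair $\xi_1,\ \xi_2+a\xi_j$, choosing $a\in\QQ^\times$ so that their classes remain independent. This pair yields the same $\ep$, since lemma \ref{one} forces $\mm=u_1\Nn_1$ for both pairs. So $\ep$ is horizontal along every $\xi_j$.

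\segment{unique}{Proof of (ii)}
Now let $R$, $y$, $D_i$, $\theta_i$ refer to the point $x'$, and write $R_p=\gr^pR$. If $x'\ne x$, interpret $\ep:R\to L$ as zero.

We first prove a graded statement: \emph{if $\sigma:R_p\to L$ is $L$-linear and $\sigma\theta_i\in L\,\ep\theta_0^{p+1}$ for $i=1,2$, then $\sigma\in L\,\ep\theta_0^p$.} The hypothesis implies that $\sigma$ kills $u_1\Nn_{p+1}+u_2\Nn_{p+1}$. For $p=0$ we conclude by lemma \ref{two}(a). For $p\ge1$, lemma \ref{two}(b) gives $\sigma=\sigma'\theta_0$. Since $\theta_0$ is surjective and commutes with $\theta_i$, the map $\sigma'$ satisfies the hypothesis for $p-1$, and induction applies.

Let $\Lambda$ be the $L$-span of the maps $\ep D_0^j:R\to L$, $j\ge0$. It is stable under the operators $\delta_i\lambda=\lambda D_i-\xi_i\lambda$. Suppose that an $L$-linear map $\lambda:R\to L$ kills $F^{p+1}$ and that $\delta_1\lambda,\delta_2\lambda\in\Lambda$. Then $\delta_i\lambda$ kills $F^{p+2}$, so it is a combination of the $\ep D_0^j$ with $j\le p+1$. Restricting to $F^{p+1}$, we see that the map induced by $\lambda$ on $R_p$ satisfies the hypothesis of the graded statement. So $\lambda-c\ep D_0^p$ kills $F^p$ for some $c\in L$. By induction on $p$, we get $\lambda\in\Lambda$.

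This applies to the map $\lambda$ of (ii), for which $\delta_i\lambda=0$. As $\lambda\ne0$, we have $x'=x$ and $\lambda=\sum_{j\le q}c_j\ep D_0^j$ with $c_q\ne0$. Then $\lambda(y^q)=q!\,c_q$. But $\lambda$ kills $yR$, so $q=0$. Horizontality forces $c_0\in\CC$. \qed

\section{Main theorem}

\segment{nori}{Nori motives}
We use the following results of Tubach \cite{Tu}, which build on work of Nori, Ivorra--Morel and Terenzi. Let $W$ be of finite type over a field of characteristic zero.
\begin{itemize}
\item The presentably symmetric monoidal $\infty$-category $\DN(W)$ depends only on the scheme $W$. Its subcategory of compact objects takes limits of schemes with affine transition maps to colimits. We call this \emph{continuity}.
\item There are six operations. The symmetric monoidal realization $\DA\to\DN$ commutes with them on compact objects.
\item There is a constructible t-structure, bounded on compact objects, for which pullbacks and tensor products are t-exact.
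\item On compact objects the $\ell$-adic realization is t-exact and conservative. Over $\CC$, so is the realization in mixed Hodge modules. Both commute with the six operations.
\end{itemize}
We call dualizable objects of the heart \emph{lisse}. They are the compact objects of the heart which realize to local systems. On a smooth complex variety they realize to variations of mixed Hodge structure.

\segment{path}{}
Let $X$ be a curve over a field $K$ of characteristic zero and $Y$ a smooth $K$-scheme. Let $f:X\times Y\to Y$ be the projection, let $A=f_*\one\in\CAlg\DN(Y)$, and let $s:A\to\one$ be an augmentation. Using the counit $f^*A\to\one$ on the left and $f^*s$ on the right, form
\[
\Pp=\one\otimes_{f^*A}\one\in\CAlg\DN(X\times Y).
\]

\begin{slm}\label{heart}
\begin{enumerate}
\item[(a)] The object $\Pp$ lies in the heart. It is the union of lisse subobjects $\one=\Pp^{(0)}\subset\Pp^{(1)}\subset\cdots$ with $\Pp^{(n)}/\Pp^{(n-1)}\subset f^*H^1(A)^{\otimes n}$.
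\item[(b)] We have $f_*\Pp=\one$.
\item[(c)] The homotopy fiber over $s$ of $X(Y)\to\Hom_{\CAlg}(A,\one)$ is the set of pairs $(x,\ep)$, where $x\in X(Y)$ and $\ep:x^*\Pp\to\one$ is an algebra map in the heart.
\end{enumerate}
\end{slm}

\begin{proof}
The skeletal filtration of the bar construction for $\Pp$ has quotients $f^*\overline A^{\otimes n}[n]$. These lie in cohomological degrees $\ge0$, and hence so does $\Pp$. The first page of the associated spectral sequence is the pullback of the normalized bar complex of $H^*(A)$. The cohomology ring of a curve is Koszul: its quadratic dual has the single relation $\sum[a_i,b_i]$, whose leading monomial has no self-overlap. So this bar complex has cohomology only in total degree $0$, as may be checked after realization. This gives (a).

The natural map $A\otimes_AN\to f_*(\one\otimes_{f^*A}f^*N)$ is an equivalence for free $A$-modules $N$, by the projection formula. Both sides preserve colimits, so it is an equivalence for $N=\one$. This gives (b).

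The algebra $x^*\Pp$ is the pushout of the augmentations $x$ and $s$ of $A$. So $\Hom_{\CAlg}(x^*\Pp,\one)$ is the space of paths from $x$ to $s$. By (a) it is computed in the heart, which gives (c).
\end{proof}

\begin{sprop}\label{points}
If $Y=\Spec K$ and $\mu(X)\ge2$, there is exactly one pair $(x,\ep)$ as in lemma \ref{heart}(c).
\end{sprop}

The proof occupies segments \ref{derham}--\ref{descent}. Let $L$ be an algebraic closure of the fraction field of the domain $\overline K\otimes_{\overline\QQ}\CC$. The Kodaira--Spencer map of $X_L$ relative to $\CC$ has rank $\mu(X)$. We first work over $L$.

\segment{derham}{}
By continuity, a lisse object $M$ on $X_L$ extends to a family of curves over a smooth connected affine complex variety $U$ with $\Oo(U)\subset L$. Its Hodge realization gives a filtered bundle $M_{\mathrm{dR}}$ on $X_L$, with an integrable connection relative to $\CC$ satisfying Griffiths transversality. The functors $M\mapsto M_{\mathrm{dR}}$ and $M\mapsto\gr_FM_{\mathrm{dR}}$ are exact faithful tensor functors. Strictness of projective direct images of mixed Hodge modules \cite[2.14]{Sa} gives
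\[
\gr_F^pH^i(f_*M)_{\mathrm{dR}}
=\mathbb H^i\big(X_L,\ \gr^p_FM_{\mathrm{dR}}\to\omega\otimes\gr_F^{p-1}M_{\mathrm{dR}}\big),
\]
naturally in $M$.

Pass to the union of the $\Pp^{(n)}_L$ and put $\Rr=(\Pp_L)_{\mathrm{dR}}$. Lemma \ref{heart}(a) gives $F^0\Rr=\Rr$, and lemma \ref{heart}(b) shows that $\Rr$ is an acyclic filtered algebra. Theorem \ref{null} provides $x\in X(L)$ and $\ep_{\mathrm{dR}}:x^*\Rr\to L$.

\segment{motivic}{}
We show that $\ep_{\mathrm{dR}}$ comes from a morphism of Nori motives. Let $M$ be a lisse object on $\Spec L$, extended to a variety $a:U\to\Spec\CC$ of dimension $e$ as above. Put $Q(M)=H^{2e}(a_!M)(e)$. Adjunction gives a map $M\to a^*Q(M)$, whose Betti realization is the projection onto the monodromy coinvariants. These quotients can only grow as $\Oo(U)$ grows, so they stabilize. We use the stable value, which is functorial in $M$.

A horizontal map $M_{\mathrm{dR}}\to L$ is defined over some $U$, where it is monodromy invariant. So such maps correspond bijectively to $\CC$-linear maps $Q(M)_\CC\to\CC$.

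Let $Q$ be the colimit of the $Q(x^*\Pp^{(n)})$. By theorem \ref{null}(ii), $\dim Q_\CC/F^p\le1$ for every $p$. The realization of $Q$ is a union of mixed Hodge structures, and each of these injects into $Q_\CC/F^p$ for large $p$. So $Q$ has rank at most one. As $\ep_{\mathrm{dR}}(1)=1$, the unit $\one\to Q$ is an isomorphism. We obtain a morphism
\[
\ep_L:x^*\Pp\to\one
\]
with realization $\ep_{\mathrm{dR}}$. It is multiplicative by faithfulness. By theorem \ref{null}(ii), $(x,\ep_L)$ is the only pair consisting of a point $x'\in X(L)$ and a retraction of the unit of $x'^*\Pp$, multiplicative or not.

\segment{descent}{}
This uniqueness property does not mention the subfield $\CC$, and $\Pp$ is defined over $K$. So $x$ is fixed by $\operatorname{Aut}(L/K)$, that is, $x\in X(K)$.

By continuity, the restriction of $\ep_L$ to $x^*\Pp^{(n)}$ is defined over a finitely generated $K$-subalgebra of $L$. Specialize it to a closed point and take the normalized trace. The result is a retraction of $\one\to x^*\Pp^{(n)}$ over $K$. For each $n$, these retractions form a nonempty finite-dimensional affine space over $\QQ$. The inverse system is therefore Mittag-Leffler, and there is a retraction $\ep:x^*\Pp\to\one$ over $K$. Its base change is $\ep_L$ by uniqueness. Base change is faithful on hearts, so $\ep$ is multiplicative and unique. This proves proposition \ref{points}. \qed

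\segment{proofb}{Proof of theorem \ref{B}(b)}
We may assume $Y$ is connected, with function field $K$. A rational section of a proper morphism to a regular integral scheme extends to a section if no geometric fiber contains a rational curve \cite[Proposition 6.2]{GLL}. Hence
\[
\Hom_Z(Y,X)=\Hom_k(Y_k,X_k)=X(K).
\]
By adjunction, the last space in (b) is the space of augmentations of $A\in\CAlg\DN(Y_k)$.

For a dense open immersion $j$ into $Y_k$ we have $H^0(j_*\one)=\one$, since $Y_k$ is smooth. Thus $\Hom(M,\one)=\Hom(j^*M,\one)$ for $M$ lisse. By continuity the same holds for restriction to $\Spec K$. Apply this to the $x^*\Pp^{(n)}$ and their tensor products. It shows that the fiber in lemma \ref{heart}(c) is unchanged when $Y_k$ is replaced by $\Spec K$. By proposition \ref{points}, every such fiber is a point. \qed

\segment{proofa}{Proof of theorem \ref{B}(a)}
Graphs clearly lie in the image. Conversely, let $s:C^*X\to C^*Y$ be a morphism of motivic dga's with class $\Gamma\in\Pic(X\times Y)_\QQ$, where $Y$ is connected with function field $K$. By (b), $s$ has the same Nori realization as some $h:Y\to X$. Let $\Gamma_h$ be the class of the graph of $h$.

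The restriction $\nu$ of $\Gamma-\Gamma_h$ to $X_K$ defines a map $C^*X_K\to\one$ with zero Nori realization. By continuity this is already so over a finitely generated field, which we embed in $\CC$. The Hodge realization then shows that $\nu$ has degree zero and that its Abel--Jacobi class in
\[
\Ext^1_{\mathrm{MHS}}(H^1(X_\CC),\QQ)=\Pic^0(X_\CC)_\QQ
\]
vanishes. So $\nu=0$. Since $X\times Y\to Y$ has integral fibers, $\Gamma=\Gamma_h+c$ with $c$ pulled back from $\Pic(Y)_\QQ$.

Multiplicativity of $s$ says that $\Delta_*\Gamma=\Gamma\times_Y\Gamma$ in $K_0^{(2)}(X\times X\times Y)$. Pulling back along the diagonal gives $\Gamma^2+c_1(\omega)\Gamma=0$. The same holds for $\Gamma_h$, so
\[
2c\,\Gamma_h+c^2+c\,c_1(\omega)=0.
\]
Pushing forward to $Y$ gives $2c+(2g-2)c=0$. Hence $c=0$. \qed

\section{Motivic Chow coalgebras of general curves}

\begin{sprop}\label{grouplike}
Let $X$ be a curve of genus $g\ge4$ over a field $K$ of characteristic zero, with $\mu(X)=3g-3$. Let $z\in\Pic(X)_\QQ$ have degree one and satisfy $\Delta_*z=z\times z$ in $\operatorname{CH}_0(X\times X)_\QQ$. Then $z$ is the class of a unique point of $X(K)$.
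\end{sprop}

The proof occupies segments \ref{reduce}--\ref{manin}.

\segment{reduce}{}
If two distinct points differ by torsion, then $X$ is a cover of $\mathbb P^1$ totally ramified over $0$ and $\infty$. There are at most $2g$ other branch points, so $\mu(X)\le2g-1$. This proves uniqueness over every extension of $K$, even for $g=3$. It also shows that $X$ is not hyperelliptic.

By uniqueness and $\operatorname{Aut}(L/K)$-descent, it suffices to find the point over the field $L$ introduced after proposition \ref{points}. Now $\kappa$ is surjective. Put $V=H^0(X,\omega)$, and let $H=H^1_{\mathrm{dR}}(X/L)$, with its cup product $\langle\ ,\ \rangle$ and Gauss--Manin connection $\nabla$. Fix a representative $z=\sum a_ix_i$ with the $x_i$ distinct.

\segment{schiffer}{Infinitesimal invariants}
A \emph{Schiffer derivation at $p\in X(L)$} is a $\CC$-derivation $D$ of $L(X)$ which preserves $L$, has a simple pole at $p$, and is regular elsewhere. Write $\xi_D=D|_L$. Since $\kappa$ is surjective, such derivations exist at every $p$. We may change $\xi_D$ by any element of $\ker\kappa$, and the $\xi_D$ span $\Der_\CC(L)$ even if finitely many $p$ are excluded. Below, $p$ and $q$ always avoid a suitable finite set containing the $x_i$.

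For a point $a\ne p$ with uniformizer $y$, and $\phi=h\,dy\in V$, put
\[
\phi(D,a)=h(a)\cdot(Dy)(a).
\]
This is independent of $y$, and we extend it linearly to cycles. We need the following instances of the standard infinitesimal invariants \cite{Mu,Vo}.
\begin{enumerate}
\item[(I)] Let $D,D'$ be Schiffer derivations at $p\ne q$, and let $\phi,\psi\in V(-p-q)$. Then
\[
(a,b)\mapsto\phi(D,a)\psi(D',b)-\phi(D',a)\psi(D,b)
\]
respects rational equivalence on $X\times X$.
\item[(II)] A cycle $\nu$ of degree zero has a de Rham class, represented by a closed form $\eta\in\Omega^1_{L/\CC}\otimes H$ which may be changed by $\nabla V$. For $\phi\in V(-p)$ we have $\langle\eta(\xi_D),\phi\rangle=\pm\phi(D,\nu)$.
\end{enumerate}
To see how these arise, let $P$ be smooth and proper of dimension $n$ over $L$, and fix $n$ independent derivations of $L$. They define a quotient $\Omega$ of $\Omega^1_{P/\CC}$ of rank $2n$. Serre duality pairs the cycle class of a point in $H^n(P,\Lambda^n\Omega)$ with $\alpha\in H^0(P,\Lambda^n\Omega)$, and the result is, up to sign, the pullback of $\alpha$ to that point. A form $\phi$ vanishing at the poles of the given Schiffer derivations has a unique lift $\tilde\phi$ to $\Omega$ annihilating them, and this lift is regular. Taking $\alpha=\tilde\phi\boxtimes\tilde\psi$ gives (I). Taking $\alpha=\tilde\phi$ gives the formula in (II).

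By Manin's theorem of the kernel \cite[\S1.4]{Co}, a cycle with $\eta=0$ is torsion if the Jacobian has no isogeny factor defined over $\CC$. This applies here, since the generic Jacobian is simple and nonconstant.

\segment{lines}{}
Let $v_p\in V^*$ be evaluation at $p$, defined up to scale. Let $\ell_D\subset V^*$ be the span of $v_p$ and $\phi\mapsto\phi(D,z)$. The function in (I) vanishes on the diagonal, hence on $z\times z$. This says that $\dim(\ell_D+\ell_{D'})\le3$ whenever $p\ne q$.

We claim there is a subspace $W\subset V$ of codimension at most one such that
\[
\tag{$\dagger$}
\phi(D,z)=0\quad\text{for all $D$ at $p$ and all }\phi\in W(-p).
\]
If $\dim\ell_D=2$ occurs for only finitely many $p$, take $W=V$. Otherwise choose one such $\ell_D$ for each of infinitely many $p$. These are pairwise intersecting lines in $\mathbb P^{g-1}$. No plane contains infinitely many of the points $v_p$, since $g\ge4$. So the lines pass through a common point $w$. Any other line $\ell_D$ meets all but at most one of them, so it too contains $w$. Take $W=w^\perp$.

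\segment{basepoint}{}
Choose an $L$-linear section of $\kappa$. Given a local coordinate $y$, let $D_p$ be the Schiffer derivation with polar part $(y-y(p))^{-1}d/dy$ and with $\xi_{D_p}$ in the image of the section. It is unique because $H^0(X,\omega^{-1})=0$. It varies algebraically with $p$, and transforms in $p$ as a quadratic differential.

For $\phi=h\,dy$, the quadratic differential $p\mapsto\phi(D_p,a)$ is regular away from $a$, and its polar part at $a$ is $h(a)(y(a)-y(p))^{-1}dy^2$. By ($\dagger$), the rational one-form $\phi(D_p,z)/\phi(p)$ is independent of the nonzero element $\phi\in W$. If $W$ had no base point, this form would have poles only at the $x_i$, with residues $-a_i$. Since $\sum a_i=1$, this contradicts the residue theorem. Hence $W=V(-x)$ for some $x\in X(L)$.

\segment{manin}{}
Let $\eta$ represent the class of $z-x$. By ($\dagger$) and (II), $\langle\eta(\xi_D),\phi\rangle=0$ for $\phi\in W(-p)$. Varying $D$ and $p$ shows that $\eta(\ker\kappa)$ is orthogonal to $W$. Moreover, for $\phi\in W$ the regular quadratic differential $p\mapsto\langle\eta(\xi_{D_p}),\phi\rangle$ equals $c\phi$, with $c$ a rational one-form independent of $\phi$.

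As $X$ is not hyperelliptic, $x$ is the only base point of $W$, and it is simple. So $c$ has at most one simple pole, hence none. We have $\langle\nabla_{\xi_{D_p}}c,\phi\rangle=\pm(c\phi)(p)$. After changing $\eta$ by $\pm\nabla c$, we may therefore assume $\langle\eta,W\rangle=0$. Differentiating, and using that $\eta$ is closed, we get
\[
\langle\eta(\xi),\nabla_{\xi'}\phi\rangle=\langle\eta(\xi'),\nabla_\xi\phi\rangle
\qquad(\phi\in W).
\]

Fix $D$ at $p$. Since $g\ge4$, there is a nonzero $\phi\in V(-2x-p)$. The class $\nabla_{\xi_D}\phi$ is represented by the Lie derivative $D\phi$, which is regular and vanishes at $x$. So $\langle\eta(\xi_D),D'\phi\rangle=0$ for every Schiffer derivation $D'$ at any point $q$. For general $q$, the form $D'\phi$ vanishes at $x$, has a double pole at $q$, and has no other pole.

The orthogonal of $W$ in $H$ is $H^0(X,\omega(2x))$, so $\eta(\xi_D)$ is represented by a form $\gamma$ in this space. By the residue formula for the cup product, $\langle\gamma,D'\phi\rangle$ is a nonzero multiple of $\gamma(q)$. Hence $\gamma=0$. The $\xi_D$ span, so $\eta=0$, and $z=x$ in $\Pic(X)_\QQ$. This proves proposition \ref{grouplike}. \qed

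\segment{sharp}{Proof of theorem \ref{C}}
A Chow morphism $C_*Y\to C_*X$ is a class $\Gamma\in\Pic(X\times Y)_\QQ$ of degree one over $Y$ with $\Delta_*\Gamma=\Gamma\times_Y\Gamma$. Let $g\ge4$ and assume $Y$ connected. By proposition \ref{grouplike}, $\Gamma$ restricts on the generic fiber to the class of a unique point. This point extends to $h:Y\to X$ as in \ref{proofb}, and the last computation of \ref{proofa} gives $\Gamma=\Gamma_h$.

For $g=3$, the class $K_X/4$ is a Chow morphism $\one\to C_*X$, by the vanishing of the Faber--Pandharipande cycle in genus $3$ (see \cite{GG,Yi}). Suppose it were the class of a point. By the uniqueness in \ref{reduce}, that point would be rational over the function field of $M_3[3]$ over $\overline\QQ$. No such point exists \cite[Theorem 1]{Ha}.

Finally, let $X$ be any hyperelliptic curve; this covers $g=2$. Pass to a finite extension $k'$ over which $X$ has a Weierstrass point. The modified diagonal based at that point vanishes \cite{GS}. So the comultiplication respects the Chow--K\"unneth decomposition $h_0\oplus h_1\oplus h_2$, and multiplication by $2^i$ on $h_i$ is a coalgebra automorphism. It defines a Chow morphism from $Y=X_{k'}$ to $X$. This is not a graph, because a nonconstant endomorphism of a curve has finite order. \qed

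\medskip
If $\mu(X)\ge2$, theorem \ref{B}(a) shows that this last Chow morphism does not lift to a morphism of motivic dga's.

\begin{thebibliography}{99}

\bibitem{BD} L.~A. Betts and I.~Dan-Cohen, \emph{A motivic Weil height machine for curves}, arXiv:2512.05284.

\bibitem{Bu} A.~Buium, \emph{Geometry of differential polynomial functions II: algebraic curves}, Amer. J. Math. 116 (1994).

\bibitem{Ci} D.-C. Cisinski, \emph{Descente par \'eclatements en K-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem{CD} D.-C. Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{Co} R.~Coleman, \emph{Manin's proof of the Mordell conjecture over function fields}, Enseign. Math. 36 (1990).

\bibitem{DC} I.~Dan-Cohen, \emph{Coarse moduli of motivic augmentations}, arXiv:2609.05670.

\bibitem{DS} I.~Dan-Cohen and T.~Schlank, \emph{Morphisms of rational motivic homotopy types}, arXiv:1811.06365.

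\bibitem{RMPS} I.~Dan-Cohen and T.~Schlank, \emph{Rational motivic path spaces and Kim's relative unipotent section conjecture}, arXiv:1703.10776.

\bibitem{Fr} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004).

\bibitem{GLL} O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015).

\bibitem{GG} M.~Green and P.~Griffiths, \emph{An interesting 0-cycle}, Duke Math. J. 119 (2003).

\bibitem{GS} B.~Gross and C.~Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier 45 (1995).

\bibitem{Ha} R.~Hain, \emph{Rational points of universal curves}, J. Amer. Math. Soc. 24 (2011).

\bibitem{Iw} I.~Iwanari, \emph{Motivic rational homotopy type}, arXiv:1707.04070.

\bibitem{LW} M.~Luo and T.~Watanabe, \emph{The section conjecture for generic pointed curves}, arXiv:2610.24986.

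\bibitem{Mu} D.~Mumford, \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem{Ro} A.~Robinson, \emph{Gamma homology, Lie representations and $E_\infty$ multiplications}, Invent. Math. 152 (2003).

\bibitem{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem{Tu} S.~Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\bibitem{Vo} C.~Voisin, \emph{Variations de structure de Hodge et z\'ero-cycles sur les surfaces g\'en\'erales}, Math. Ann. 299 (1994).

\bibitem{Xu} S.~S. Xu, \emph{Section conjectures over $\CC$ and Kodaira fibrations}, with an appendix by S.~E.~B. Lee and C.~A. Serv\'an, arXiv:2407.03248.

\bibitem{Yi} Q.~Yin, \emph{The generic nontriviality of the Faber--Pandharipande cycle}, Int. Math. Res. Not. (2015).

\end{thebibliography}

\end{document}
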